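\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rems}[teo]{Remarks}

\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\pop}{pop}
\DeclareMathOperator{\hex}{hex}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}

\title{Universality theorem for the cohomology of line bundles on Schubert and Bott-Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
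\maketitle

\begin{abstract}
We show that the cohomology of line bundles on any projective scheme over $\Qbb$ occurs, uniformly in the line bundle and up to a constant multiplicity, as cohomology of line bundles on a single Schubert variety of type $A$ in characteristic zero. So does the set of solutions of any Diophantine equation. In particular, there is a Bott-Samelson variety on which the vanishing of cohomology on a cone of line bundles is undecidable.
\end{abstract}

\section*{Introduction}

In characteristic zero, Bott's theorem gives the cohomology of every line bundle on a flag variety: the non-zero degree is found by linear inequalities, and the dimension is a polynomial on each chamber. It is an old problem to extend this theorem to Schubert varieties and to their Bott-Samelson desingularizations. We prove here that this problem contains the corresponding problem for all projective schemes over $\Qbb$, and that it has no answer of the same kind.

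We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $B_N\subset\GL_N$ be the group of lower triangular matrices. For $w\in S_N$, let $X(w)\subset\GL_N/B_N$ be the Schubert variety, and for $\lambda\in\Zbb^N$ let $\Lc(\lambda)$ be the associated line bundle. The cohomology of $\Lc(\lambda)$ on $X(w)$ equals that of its pull-back to the Bott-Samelson variety $X(\tilde w)$ of any reduced expression $\tilde w$ of $w$. We denote its dimension in degree $i$ by $h^i(w,\lambda)$. Thus all the statements below hold both for $X(w)$ and for $X(\tilde w)$.

The line bundles having sections on a Schubert variety were determined by P.~Polo and R.~Dabrowski \cite{Po89,Da92}. For generic weights, the lowest and highest non-zero degrees were studied by V.~Balaji, S.S.~Kannan and K.V.~Subrahmanyam \cite{BKS04} and determined by S.S.~Kannan \cite{Ka07}, who observes that the behaviour near the walls can be erratic. On Bott-Samelson varieties, N.~Lauritzen and J.F.~Thomsen \cite{LT04} obtained a vanishing theorem near the nef cone. B.~Pasquier \cite{Pa10} used a toric degeneration to obtain, for arbitrary line bundles, linear inequalities which force vanishing in given degrees.

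Pasquier's inequalities are sufficient but not necessary. On his toric special fibre, cohomology is computed by counting lattice points in polytopes \cite{De70}, and piecewise formulas have been found on many other varieties (see for example \cite{Co24,CLS26}). So one could hope for an exact description of this type on $X(\tilde w)$ itself.\\

An \emph{affine} function on $\Nbb^k$ will mean a polynomial of degree at most one with integer coefficients, or a tuple of such polynomials. We have two main results.

\begin{teo}\label{main}
Let $Y$ be a projective scheme over $\Qbb$, let $\mathcal F$ be a coherent sheaf and let $L_1,\dots,L_k$ be line bundles on $Y$. There exist $N$, an element $w\in S_N$, integers $c$ and $m\geq1$, and an affine function $\lambda:\Nbb^k\to\Zbb^N$ such that
$$h^{c+i}(w,\lambda(t))=m\cdot\dim H^i(Y,\mathcal F\otimes L_1^{t_1}\otimes\dots\otimes L_k^{t_k})$$
for all $t\in\Nbb^k$ and all $0\leq i\leq\dim Y$.
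\end{teo}

\begin{teo}\label{dioph}
Let $P\in\Zbb[t_1,\dots,t_k]$. There exist $N$, an element $w\in S_N$, an integer $c$ and an affine function $\lambda:\Nbb^k\to\Zbb^N$ such that, for all $t\in\Nbb^k$,
$$h^c(w,\lambda(t))=\begin{cases}1&\text{if }P(t)=0,\\0&\text{if }P(t)\neq0.\end{cases}$$
\end{teo}

Note that neither the variety nor the degree depends on $t$, and that the statements concern whole cohomology groups, not only weight spaces. They are instances of ``Murphy's law'' in the spirit of \cite{Va06}.

Call a subset of $\Zbb^N$ \emph{polyhedral} if it is defined by finitely many affine inequalities and congruences.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] There exist $w$ and $c$ such that $\{\lambda\mid h^c(w,\lambda)=0\}$ is not a finite union of polyhedral sets, and such that $\Zbb^N$ cannot be covered by finitely many polyhedral sets on which $h^c(w,\cdot)$ is polynomial.
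\item[(ii)] There exist $w$, $c$ and weights $\lambda_1,\dots,\lambda_k$ such that no algorithm decides, given $\lambda_0$, whether $h^c(w,\lambda)=0$ for all $\lambda\in\lambda_0+\Nbb\lambda_1+\dots+\Nbb\lambda_k$.
\end{enumerate}
\end{cor}

So, already on one fixed Bott-Samelson variety, no finite refinement of the inequalities of \cite{Pa10} is sharp, and no algorithm recognizes the true vanishing theorems of this shape.\\

The proof goes as follows. In Section \ref{1}, we show that any composition of Demazure functors and of extractions of weight spaces can be read in the cohomology of one line bundle on a larger Schubert variety. In Section \ref{2}, we show that these compositions produce all complexes of commutative cubes of vector spaces over $\Qbb$. In Section \ref{3}, we pair such cubes with Kronecker modules found in the irreducible representations of $\GL_3$. This gives the cohomology of arbitrary sheaves on products of projective lines, and both theorems follow.

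\section{Demazure functors and weight spaces}\label{1}

Let us fix some notation. Modules are rational and finite dimensional, and $D^b(B_n)$ is the bounded derived category of $B_n$-modules. The group $B_0$ is trivial. For a weight $\mu\in\Zbb^n$, we call $\mu_i$ the \emph{entry} in \emph{position} $i$, and we write $\Bbbk_\mu$ for the corresponding character of $B_n$. Exponents in a weight denote repeated entries. If $\kappa_1\geq\dots\geq\kappa_n$, then $V(\kappa)$ is the irreducible $\GL_n$-module of highest weight $\kappa$. The matrix $f_i=E_{i+1,i}\in\operatorname{Lie}B_n$ lowers weights by $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$.

Let $P_i\supset B_n$ be the minimal parabolic subgroup associated to $\alpha_i$, and let $D_iM=R\Gamma(P_i/B_n,\Lc(M))$ be the Demazure functor on $D^b(B_n)$. We use the following standard facts \cite[II.5, II.14]{Ja03}.
\begin{itemize}
\item Any composition $D_{i_1}\cdots D_{i_l}$ is isomorphic to $D_w:=R\Gamma(X(w),\Lc(-))$, where $w$ is the Demazure product of the word.
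\item The weights of $H^*(D_iM)$ lie on the segments $[\mu,s_i\mu]$, where $\mu$ is a weight of $H^*(M)$.
\item If $w$ is the longest permutation of some consecutive positions, then $D_w\Bbbk_\mu$ is given by Bott's theorem. We then say that we \emph{induce} on these positions.
\end{itemize}

The \emph{height} of $\mu$ at $i$ is $\mu_{i+1}+\dots+\mu_n$. It is raised by $f_i$ and preserved by the other $f_j$. A module is \emph{split at $i$} if all its weights have the same height at $i$; then $B_n$ acts through its quotient $B_i\times B_{n-i}$. Every module is filtered by the height at $i$. The subquotients, which are split at $i$, are its \emph{slices} at $i$. After restriction to $B_i\times B_{n-i}$, a module is the direct sum of its slices, and taking a slice commutes with $D_j$ for $j\neq i$.

In the next lemma $i$ is fixed and $h(\mu)=\mu_i-\mu_{i+1}$. If $M$ is split at $i$, the weight spaces with $h\geq j$ form a submodule $M_{h\geq j}$, and we denote the quotient by $M_{h<j}$.

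\begin{lem}\label{rank1}
The following descriptions are functorial, so that they apply termwise to complexes.
\begin{enumerate}
\item[(i)] Let $M$ be split at $i$, of height $d$. The slice of $D_iM$ of height $d+j$ is
$$M_{h\geq j}\otimes\Bbbk_{-j\alpha_i}\ \text{ if }j\geq0,\qquad M_{h<j}\otimes\Bbbk_{-j\alpha_i}[-1]\ \text{ if }j<0.$$
If moreover $h\geq1$ on $M$, then $D_iM$ is a module, and $f_i$ acts from the slice $j=0$ to the slice $j=1$ as multiplication by $-h$.
\item[(ii)] Let $M$ have only two slices $M^0$ and $M^1$ at $i$, of heights $d$ and $d+1$. The slice of $D_iM$ of height $d$ is the complex
$$M^0_{h\geq0}\xrightarrow{\ -f_i\ }M^1_{h<-1}\otimes\Bbbk_{\alpha_i}$$
in degrees $0$ and $1$.
\end{enumerate}
\end{lem}

\begin{proof}
The two standard charts of $P_i/B_n=\Pbb^1$ are stable under $B_i\times B_{n-i}$. Trivialize $\Lc(M)$ on the first one by means of $\exp(zE_{i,i+1})$. The sections on this chart are $M[z]$, and those on the intersection of the charts are $M[z,z^{-1}]$. Here $z$ has weight $-\alpha_i$. For $j\neq i$, the element $f_j$ commutes with $E_{i,i+1}$ and so acts on coefficients. The identity
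$$\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-z^{-1}&1\end{pmatrix}\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}=\begin{pmatrix}0&1\\-1&z^{-1}\end{pmatrix}$$
shows that the space $\Gamma_\infty$ of sections on the second chart is spanned by the elements $z^j\exp(-f_i/z)v$, where $v$ is a weight vector and $j\leq h(v)$. The \v Cech complex is quasi-isomorphic to
$$\Gamma_\infty\lra M[z,z^{-1}]/M[z].$$
In case (i), $f_i$ acts on $M$ by zero and we get the stated slices. The last assertion of (i) is the usual formula $f_i\cdot1=-hz$ in $H^0(\Pbb^1,\Oc(h))$.

In case (ii), the part of $\Gamma_\infty$ of height $d$ is spanned by $z^{-1}M^1_{h\geq-1}$ and by the elements $v-z^{-1}f_iv$ with $v\in M^0_{h\geq0}$. The corresponding part of the target is $z^{-1}M^1$. We conclude by dividing both terms by $z^{-1}M^1_{h\geq-1}$.
\end{proof}

For $a,b\in\Zbb$, define exact functors
$$\push_a:D^b(B_n)\to D^b(B_{n+1}),\qquad\pop_b:D^b(B_n)\to D^b(B_{n-1}).$$
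The first one is $M\mapsto M\boxtimes\Bbbk_a$. The second one takes the sum of the weight spaces with last entry $b$.

\begin{defi}
A \emph{program} is a finite composition $\Pi$ of functors $D_i$, $\push_a$ and $\pop_b$, where the arguments $a$ and $b$ are affine functions of $t\in\Nbb^k$. A family $(M_t)_{t\in\Nbb^k}$ of objects of $D^b(B_n)$ is \emph{programmable} if some program sends $\Bbbk\in D^b(B_0)$ to $M_t$ for all $t$, up to a shift independent of $t$.
\end{defi}

We usually omit $t$ from the notation. Inequalities between affine functions are required to hold on all of $\Nbb^k$; note that finitely many affine functions have a common affine upper bound.

\begin{prop}\label{real}
Let $(M_t)$ be a programmable family of complexes of vector spaces, and let $R\geq0$. There exist $w\in S_N$, an integer $c$ and an affine function $\lambda$ such that
$$H^{c+i}(X(w),\Lc(\lambda(t)))\simeq H^i(M_t)\quad\text{for all $t$ and all }|i|\leq R.$$
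\end{prop}

The difficulty is to eliminate the functors $\pop_b$. We use the fact that $H^r(\Pbb^{2r},\Omega^r(a))$ is non-zero only for $a=0$. This isolates one weight in the middle degree, at the cost of auxiliary positions which must then be moved out of the way.

\begin{lem}\label{gap}
Let $r\geq1$ be an integer, and let $b$ and $\nu=(\nu_1,\dots,\nu_e)$ be affine functions with $\nu_j\leq b$ for all $j$. Set $\beta=b+r$. There exist $J$, an element $u\in S_{e+J}$ and an affine function $\varphi$ with values in $\Zbb^{e+J-1}$ such that, for all $a\in\Zbb$ and $0<i<2r$,
$$H^i(D_u\Bbbk_{(a,\varphi)})=\begin{cases}\Bbbk_{(\nu,\beta^J)}&\text{if $a=b$ and $i=r$,}\\0&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
We apply to $\Bbbk_a$ a sequence of pushes and inductions. All pushes can be performed first, which gives $\varphi$ and $u$.

First push $((\beta+1)^r,\beta^r)$ and induce on all the positions. By Bott's theorem, we get
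\begin{itemize}
\item $V(a,(\beta+1)^r,\beta^r)$ in degree $0$ if $a>b+r$;
\item the character $V(\beta^{2r+1})$ in degree $r$ if $a=b$;
\item a module in degree $2r$ if $a<b-r$;
\item zero in the other cases.
\end{itemize}

Say that a module is \emph{$J$-good} if it has a filtration with quotients $\Bbbk_\eta\boxtimes V(\kappa)$, where $\kappa\in\Zbb^J$ and $\kappa_J\geq\beta$. For $\gamma\leq\beta$, let $\Psi_\gamma$ be the following functor: push $\gamma$, induce on the last $J+1$ positions, push $(\beta^{2r})$, and induce on the last $J+2r$ positions.

The first induction sends $\Bbbk_\eta\boxtimes V(\kappa)\boxtimes\Bbbk_\gamma$ to $\Bbbk_\eta\boxtimes V(\kappa,\gamma)$. By the branching rule, $V(\kappa,\gamma)$ has a filtration with one quotient $\Bbbk_{\gamma'}\boxtimes V(\kappa')$ for each $\kappa'$ such that
$$\kappa_1\geq\kappa'_1\geq\kappa_2\geq\dots\geq\kappa_J\geq\kappa'_J\geq\gamma,$$
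where $\gamma'=\gamma+\sum_j(\kappa_j-\kappa'_j)$. If $\kappa'_J\geq\beta$, the second induction gives $V(\kappa',\beta^{2r})$ in degree $0$. If not, it gives zero or a module in degree $2r$. So, if $M$ is $J$-good, then $H^0(\Psi_\gamma M)$ is $(J+2r)$-good and $H^i(\Psi_\gamma M)=0$ for $0<i<2r$. Moreover, when $\kappa=(\beta^J)$, only $\kappa'=\kappa$ contributes to $H^0$, so that
$$H^0(\Psi_\gamma\Bbbk_{(\eta,\beta^J)})=\Bbbk_{(\eta,\gamma,\beta^{J+2r})}.$$
Now apply $\Psi_{\nu_1},\dots,\Psi_{\nu_e}$ successively, starting with $J=2r+1$. These functors never lower cohomological degrees, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{real}]
Let $\Pi:D^b(B_n)\to D^b(B_0)$ be a program. Call \emph{$R$-model} of $\Pi$ a triple $(w,c,\nu)$, with $\nu$ affine, such that
$$H^{c+i}(D_w(M\boxtimes\Bbbk_\nu))\simeq H^i(\Pi M)$$
for all $t$, all $|i|\leq R$ and all $M$ with cohomology in degrees $[-R,R]$. It is enough to show that every program has an $R$-model for every $R$. We use induction on the length, the empty program being trivial. An $R$-model of $\Pi$ gives one of $\Pi\circ\push_a$, and an $(R+1)$-model of $\Pi$ gives an $R$-model of $\Pi\circ D_i$. It remains to treat $\Pi\circ\pop_b$. Let $(w,c,\nu)$ be an $R$-model of $\Pi$.\\

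Step 1. Suppose that $\nu_j\leq b$ for all $j$. Take $r>2R+\ell(w)+|c|+1$, and $u$, $\varphi$ as in Lemma \ref{gap}. We let $u$ act on the last position of $M$ and on the following ones. The complex $M$ is filtered by the $\pop_aM\boxtimes\Bbbk_a$. So $D_u(M\boxtimes\Bbbk_\varphi)$ is an iterated extension of one copy of
$$\pop_bM\boxtimes\Bbbk_{(\nu,\beta^J)}[-r]$$
and of complexes with cohomology in degrees $\leq R$ or $\geq2r-R$. After applying $D_w$, the latter have cohomology in degrees $\leq R+\ell(w)$ or $\geq2r-R$. By the choice of $r$, we obtain for $|i|\leq R$
$$H^{r+c+i}(D_wD_u(M\boxtimes\Bbbk_\varphi))\simeq H^{c+i}(D_w(\pop_bM\boxtimes\Bbbk_\nu))\simeq H^i(\Pi\pop_bM).$$

Step 2. Let $b$ be arbitrary. If $b_1,b_2>b$, we have on $D^b(B_n)$
$$\pop_{b_1}\circ\pop_{b_2}\circ D_n\circ\push_{b_1+b_2-b}\simeq\pop_b[-1].$$
Indeed, $D_n$ preserves the height at $n-1$, so only $\pop_bM$ contributes. For $\GL_2$, inducing the weight $(b,b_1+b_2-b)$ gives $V(b_1+b_2-b-1,b+1)[-1]$, in which $(b_1,b_2)$ has multiplicity one.

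Now start from an $(R+2)$-model of $\Pi$. Choose $b_1$ large enough to apply Step 1 to it, and then $b_2$ large enough to apply Step 1 to the resulting model of $\Pi\circ\pop_{b_1}$. The formula above gives an $R$-model of $\Pi\circ\pop_b$.
\end{proof}

\section{Cubes of vector spaces}\label{2}

From now on we ignore shifts independent of $t$. We consider families of complexes of modules whose entries are bounded in absolute value by an affine function of $t$. Conditions on weights apply to all the terms of a complex. We write $[M\to M']$ for the total complex of a morphism of complexes.

We will use several times the following remark.
\begin{quote}
$(*)$ If a program from $D^b(B_n)$ to $D^b(B_i)$ only involves positions $>i$, then it factors through a single slice at $i$. The height of this slice is the sum of the arguments of the pops minus the sum of the arguments of the pushes.
\end{quote}
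This holds because the $D_j$ with $j>i$ commute with slices at $i$.

\begin{defi}
Two positions $i,i+1$ form a \emph{cell} of $M$, with \emph{offset} $(p,q)$, if $M$ is split at $i-1$ and at $i+1$, and if all its weights satisfy $(\mu_i,\mu_{i+1})=(p-x,q+x)$ with $x\in\{0,1\}$. Here $p$ and $q$ are affine functions. We call $x$ the \emph{state} of the cell.
\end{defi}

A module with such a cell is the same as a morphism $f_i:M_0\to M_1$ of $B_{i-1}\times B_{n-i-1}$-modules, the index being the state. A \emph{full cell} is a $B_2$-module with a cell for which this morphism is the identity of $\Bbbk$.

\begin{lem}\label{basic}
Each of the following operations on a family $M$ of complexes of $B_n$-modules is performed by a program. This program only involves the positions mentioned and new ones.
\begin{enumerate}
\item[(i)] \emph{Twist:} add an affine function to the last entry.
\item[(ii)] \emph{Truncate:} take the subquotient where $a\leq\mu_n\leq a'$, for $a,a'$ affine.
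\item[(iii)] \emph{Append} on the right a full cell with any offset.
\item[(iv)] \emph{Close} a cell in the last two positions: replace $M$ by $[M_0\to M_1]$.
\item[(v)] \emph{Couple:} suppose that the last two positions form a cell with offset $(p',q')$ and state $y$, and that $\mu_{n-2}=q+x$ with $x\in\{0,1\}$ and $q\geq p'$. Replace $M$ by the complex of $B_{n-2}$-modules $[M_{x=1,y=0}\to M_{y=1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{rank1} (i), the program $\pop_{a+j}\circ D_n\circ\push_a$ subtracts $j$ from the last entry, after taking the part $\mu_n\geq a+j$ if $j\geq0$, or the part $\mu_n<a+j$ if $j<0$. With $a$ very small, or very large, nothing is cut off. Every affine function is the sum of a non-negative one and a negative one, so we get (i), and then (ii).

For (iii), push $(p,p-1)$, induce on these two positions and twist.

For (iv), twist so that the offset is $(p,p)$, and apply $\pop_p\circ\pop_p\circ D_{n-1}$. The result is given by Lemma \ref{rank1} (ii).

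For (v), apply $D_{n-2}$. Since $h=q-p'+x+y$, the slice with $j=q-p'+1$ is the part $x+y\geq1$ of $M$, up to a character. Run the program which closes the last cell of this slice; by $(*)$, it kills the other slices. Finally, twist to restore the last entry.
\end{proof}

These operations act at the right end. The next two lemmas allow us to bring any sufficiently large cell there.

\begin{lem}\label{cross}
Let $M$ be a complex of $B_{e+2}$-modules, split at $2$. Suppose that all its weights satisfy $\mu_1+\mu_2=d$ and $\min(\mu_1,\mu_2)>\mu_j$ for all $j>2$. Let $w$ be the shortest permutation sending $\{1,2\}$ to $\{e+1,e+2\}$. Then the slices of $D_wM$ at $e$ of height $>d$ vanish, and the slice of height $d$ is $M$, with the factors $B_2$ and $B_e$ exchanged.
\end{lem}

\begin{proof}
Let $\xi$ be the cocharacter $(1,1,0^e)$, and let $u$ be a right factor of a reduced expression of $w$. Then $u$ is minimal in $u(S_2\times S_e)$. So, for $v\leq u$ and $\mu$ a weight of $M$, we have $\langle v\mu,u\xi\rangle\leq d$, with equality only if $v=u$. Moreover, the weights of $H^*(D_uM)$ lie in the convex hull of these $v\mu$. For $u=w$, this gives the first assertion.

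Let $u=s_iu'$ and $u'$ be two consecutive right factors, so that $u\xi=u'\xi-\alpha_i$. Evaluation at the point $s_i$ of $P_i/B_{e+2}$ gives a morphism from $D_uM$ to the conjugate of $D_{u'}M$ by $s_i$. It is equivariant under the centralizer of $u\xi$ in $B_{e+2}$. We claim that it is an isomorphism on the parts where $u\xi$ has weight $d$.

It suffices to check this with $D_{u'}M$ replaced by $\Bbbk_\eta$, where $\eta$ is a weight of its cohomology. By the above, $\langle\eta,u\xi\rangle<d$ and $\langle s_i\eta,u\xi\rangle\leq d$. If the second inequality is strict, both parts vanish. Otherwise $\eta_i>\eta_{i+1}$, and the part considered in $D_i\Bbbk_\eta$ is spanned by the section of weight $s_i\eta$, which does not vanish at $s_i$. This proves the claim, and we conclude by composing these isomorphisms.
\end{proof}

The proof is unchanged if $M$ has further positions on the left and on the right, from which these $e+2$ positions are split.

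\begin{lem}\label{lift}
Let $M$ have a cell $C$ whose entries are larger than all the entries on its right, and larger than $p$ and $q+1$. There is a program which moves $C$ to the right end and gives it the offset $(p,q)$, without changing the morphism $M_0\to M_1$.

This program kills any $M'$ which is split on both sides of the positions of $C$, satisfies the same inequalities, and has a smaller sum of entries in these two positions.
\end{lem}

\begin{proof}
Append two full cells $C'$ and $C''$, with offsets $(p,q-1)$ and $(q+2,q)$. Denote by $x$, $z$, $y$ the states of $C$, $C'$, $C''$ respectively. Apply the Demazure functor between $C'$ and $C''$. There $h=z+y-3$, so that Lemma \ref{rank1} (i) leaves two slices.
\begin{itemize}
\item The slice $j=-1$ is the part $y+z\leq1$. In it, $C'$ and $C''$ have offsets $(p,q)$ and $(q+1,q)$.
\item The slice $j=-2$ is the part $y=z=0$. Its last four entries are $(p,q+1,q,q)$.
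\end{itemize}
Next, apply the functor of Lemma \ref{cross} to move $C$ past all positions up to and including those of $C'$. Let $d$ be the sum of the entries of $C$, and consider the slice where the last four entries have sum $d+2q+1$. By Lemma \ref{cross}, nothing in it comes from the slice $j=-2$. So it is the slice $j=-1$, with its last three cells in the order $C',C,C''$. If we start from $M'$ instead of $M$, it vanishes for the same reason.

Finally, run the program which, on this slice, couples $C''$ and then closes $C$. It removes the last four positions, so by $(*)$ it kills the other slices. This proves the assertion on $M'$. For $M$, what remains is the total complex, in the directions $x$ and $y$, of the part where $x+y\geq1$ and $y+z\leq1$. For $z=0$, this is
$$[M_0\oplus M_1\xrightarrow{(f,\pm1)}M_1],$$
where $f:M_0\to M_1$ is the given morphism. For $z=1$, it is $M_1$, and the morphism from $z=0$ to $z=1$ is the projection of $M_0\oplus M_1$ to $M_1$. The inclusion $v\mapsto(v,\mp fv)$ of $M_0$ gives a quasi-isomorphism from $M_0\to M_1$ to the result.
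\end{proof}

An \emph{$r$-cube} is a commutative diagram $(U_x)_{x\in\{0,1\}^r}$ of finite dimensional vector spaces, with maps $U_x\to U_{x'}$ for $x\leq x'$. Once offsets are fixed, an $r$-cube over $\Bbbk$ is the same as a $B_{2r}$-module whose positions form $r$ cells. We say that the cells are \emph{decreasing} if the entries of each one are larger than all the entries on its right.

If $K$ is a finite simplicial complex with subcomplexes $K_1,\dots,K_r$, let $K_x$ be the intersection in $K$ of the $K_i$ with $x_i=1$. The reduced cochain complexes $\tilde C^*(K_x;\Qbb)$ form a complex of $r$-cubes. The following lemma is a standard argument of rational homotopy theory.

\begin{lem}\label{top}
Every bounded complex $U$ of $r$-cubes over $\Qbb$ is quasi-isomorphic, up to shift, to a complex of this form.
\end{lem}

\begin{proof}
Take a finite projective resolution $E$ of the diagram $(U_x^*)$. It is a chain complex with a basis $e_1,\dots,e_l$, ordered by degree, and with labels $x(e_j)\in\{0,1\}^r$; the subcomplex $E_x$ is spanned by the $e_j$ with $x(e_j)\geq x$. After a shift, all degrees lie in $[c,2c-1]$ for some $c\geq3$.

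We add the $e_j$ one at a time. At each stage we have $K,K_1,\dots,K_r$, with all $K_x$ being $(c-1)$-connected, and a chain map $\theta$ from the part of $E$ already treated to $\tilde C_*(K;\Qbb)$, which induces a quasi-isomorphism for every $x$. We start with $K=K_i$ a point.

Let $n$ be the degree of $e_j$. The rational Hurewicz map of a $(c-1)$-connected space is onto in degrees $\leq2c-1$ \cite{KK04}. So a non-zero multiple of the class of $\theta(de_j)$ is represented by a simplicial map from a triangulated $(n-1)$-sphere to $K_{x(e_j)}$. Attach the simplicial mapping cone of this map to $K$, and add the new simplices to those $K_i$ with $x(e_j)_i=1$. Up to homotopy, this attaches an $n$-cell to $K_x$ when $x\leq x(e_j)$, and it does not change the other $K_x$. We can then choose a chain $\theta(e_j)$ in the new $K_{x(e_j)}$ which has boundary $\theta(de_j)$ and generates the relative homology. The five lemma completes the induction.
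\end{proof}

\begin{prop}\label{cubes}
Let $U$ be a bounded complex of $r$-cubes over $\Qbb$. Then $U\otimes\Bbbk$ is programmable, with decreasing cells. Its entries can be taken larger than any given affine function.
\end{prop}

\begin{proof}
Let $M$ be a programmable complex of cubes with decreasing cells. By Lemmas \ref{basic} and \ref{lift}, used with smaller and smaller offsets, we can append a full cell, permute the cells and close any cell, while keeping the cells decreasing.

We can also \emph{separate} two cells $C$ and $C'$, that is, divide $M$ by the part where both states are $1$. Indeed, move $C$ to the end with a very small offset $(p,q)$, and then $C'$ with offset $(q+3,q)$. Apply the Demazure functor between them. As in the proof of Lemma \ref{lift}, we get two slices. The slice $j=-1$ is the desired quotient. In the slice $j=-2$, the last two entries have a smaller sum. Now move $C'$ to the end once more, with a still smaller offset. By the last assertion of Lemma \ref{lift}, this kills the second slice.

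Let $K,K_1,\dots,K_r$ be given by Lemma \ref{top}. Start with full cells $C_1,\dots,C_r$, and one full cell $C_\sigma$ for each non-empty simplex $\sigma$ of $K$. Separate $C_\sigma$ and $C_\tau$ whenever $\sigma$ and $\tau$ are incomparable, and separate $C_i$ and $C_\sigma$ whenever $\sigma\notin K_i$. Over a state $x$ of $(C_1,\dots,C_r)$, there remains one line for each chain of simplices of $K_x$, including the empty chain, and the maps between these lines are identities. Closing all the $C_\sigma$ thus gives the reduced cochain complexes of the barycentric subdivisions of the $K_x$, with the restriction maps.

Finally, adding the same affine function to all the arguments of a program adds it to all the entries of the result.
\end{proof}

\section{Cohomology of sheaves on products of projective lines}\label{3}

A \emph{Kronecker module} $W$ is a pair of linear maps $A,A':W_0\to W_1$. Let $x_0,x_1$ be homogeneous coordinates on $\Pbb^1$. By A.~Beilinson's theorem \cite{Be78}, the functor
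$$\mathcal E\longmapsto\big(x_0,\ x_0+x_1:R\Gamma(\mathcal E(-1))\to R\Gamma(\mathcal E)\big)$$
is an equivalence from $D^b(\Pbb^1)$ to the bounded derived category of Kronecker modules. In the same way, $D^b((\Pbb^1)^l)$ is equivalent to the bounded derived category of the $l$-th tensor power of the Kronecker algebra. These equivalences are defined over $\Qbb$ and compatible with external tensor products. We use them as identifications, and we write $\Oc_a$ for the structure sheaf of the point $[a:1]$.

We need two more lemmas. The first one finds three families of Kronecker modules inside representations of $\GL_3$. The second one embeds Kronecker modules in $3$-cubes.

\begin{lem}\label{gl3}
Let $W(a)$, for $a\geq1$, be one of the three families $\Oc_a$, $\Oc(a)$, $\Oc(-a-1)[1]$. There are affine functions $\kappa,\eta$ of $a$, with values in $\Zbb^3$, such that the weight spaces $V_{yn}:=V(\kappa)_{\eta-y\alpha_1-n\alpha_2}$ have the following properties. The maps $f_1:V_{0n}\to V_{1n}$ are bijective for $n=0,1$, and
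$$W(a)\simeq\big(f_1f_2,\ f_2f_1:V_{00}\to V_{11}\big).$$
\end{lem}

\begin{proof}
For $\Oc_a$, take $V(\kappa)=S^{a+1}\Bbbk^3$ and $\eta=(1,a,0)$. The four spaces are spanned by monomials, and the two maps are the scalars $a$ and $a+1$.

For $\Oc(a)$, take $\kappa=(2a+2,a+1,0)$ and $\eta=\kappa-a\alpha_1-(a-1)\alpha_2$. The module $V(\kappa)$ is the quotient of the enveloping algebra generated by $f_1$ and $f_2$ by the left ideal generated by $f_1^{a+2}$ and $f_2^{a+2}$. So, for $y,n\in\{0,1\}$, the space $V_{yn}$ is the component of this algebra of bidegree $(a+y,a-1+n)$, which has dimension $a+n$. Since the algebra is a domain, the two maps $f_1$ are bijective, and every non-zero linear combination of $f_1f_2$ and $f_2f_1$ is injective on $V_{00}$. By Kronecker's classification, a module with this last property is a sum of modules $\Oc(j)$ with $j\geq0$. As $\Oc(j)$ has dimensions $(j,j+1)$, our module is $\Oc(a)$.

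For the third family, take the dual of the previous representation, and replace $\eta$ by $-\eta+\alpha_1+\alpha_2$. All maps are transposed, up to sign and order. We get the indecomposable module of dimensions $(a+1,a)$, which is $\Oc(-a-1)[1]$.
\end{proof}

For two $1$-cubes $U$ and $H$, set
$$\langle U,H\rangle=\big[(U_0\otimes H_1)\oplus(U_1\otimes H_0)\to U_1\otimes H_1\big].$$
For complexes of $r$-cubes, define $\langle U,H\rangle$ by applying this construction in each direction and taking the total complex. If $U$ has more directions than $H$, the result is a complex of cubes in the remaining directions. Let $U^\vee$ be the dual, with $U^\vee_x=(U_{(1,\dots,1)-x})^*$. The standard bimodule resolution of the path algebra of $0\to1$, and its tensor powers, give
$$\langle U,H\rangle\simeq\RHom(U^\vee,H).$$

To a Kronecker module $W$ we associate a $3$-cube $\hex(W)$ as follows. It vanishes at $000$ and $111$. It equals $W_0$ at $100$, $101$, $001$, and $W_1$ at $110$, $010$, $011$. The arrow $001\to011$ is $A$, the arrow $100\to110$ is $2A'$, and the four other arrows between these six vertices are identities. Applying $\hex$ in each factor, we get a functor $\hex^l$ from $D^b((\Pbb^1)^l)$ to the derived category of $3l$-cubes, defined over $\Qbb$.

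\begin{lem}\label{hex}
The functor $\hex^l$ is fully faithful.
\end{lem}

\begin{proof}
The exact functor $\hex$ identifies Kronecker modules with the cubes which vanish at $000$ and $111$ and in which four given arrows are invertible. This subcategory is closed under extensions, so $\hex$ preserves $\operatorname{Hom}$ and $\operatorname{Ext}^1$. The higher $\operatorname{Ext}$ groups vanish for Kronecker modules. They also vanish for their images: these are supported on two consecutive levels of the cube, so that the complex computing $\RHom$ has only two terms. This proves the case $l=1$. The general case follows from the K\"unneth formula, because external tensor products generate $D^b((\Pbb^1)^l)$.
\end{proof}

We can now prove the statement from which the results of the introduction follow.

\begin{teo}\label{lines}
Let $\mathcal G$ be a bounded complex of coherent sheaves on $(\Pbb^1_\Qbb)^l$. For $1\leq j\leq l$, let $a_j\geq1$ be an affine function of $t$, and let $\mathcal E_j$ be one of the families $\Oc_{a_j}$, $\Oc(a_j)$, $\Oc(-a_j-1)[1]$. Then the family
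$$R\Gamma\big((\Pbb^1_\Bbbk)^l,\ \mathcal G\otimes^L(\mathcal E_1\boxtimes\dots\boxtimes\mathcal E_l)\big)$$
is programmable.
\end{teo}

\begin{proof}
Let $\mathcal G^\vee$ be the derived dual of $\mathcal G$, and $U=(\hex^l\mathcal G^\vee)^\vee$. By Lemma \ref{hex}, our family is
$$\langle U,\hex(\mathcal E_1)\boxtimes\dots\boxtimes\hex(\mathcal E_l)\rangle.$$
By Proposition \ref{cubes}, $U$ is programmable with decreasing cells. We show how to replace $U$ by $\langle U,\hex(\mathcal E_j)\rangle$, the pairing being taken along three cells $C_1,C_2,C_3$. It then suffices to do this for $j=1,\dots,l$.

We work in four new positions on the right of $U$, which we number $1,\dots,4$. Their entries below are bounded by affine functions which do not depend on the offsets of $U$. We take the entries of $U$ larger than these bounds. Lemma \ref{lift} then allows us to move any $C_i$ to the right end, with an offset small enough for coupling. Let $\kappa$ and $\eta$ be given by Lemma \ref{gl3} for $\mathcal E_j$.\\

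Step 1. Push $\kappa$ and induce, to get $U\boxtimes V(\kappa)$. Truncate the last entry, so that $V(\kappa)$ is replaced by
$$V=\bigoplus_{y\in\Zbb,\ n\in\{0,1\}}V_{yn}.$$
Twist so that $V_{yn}$ has weight $(\eta_1-y,\ \eta_2+y-n,\ \eta_2+1+n)$. Move $C_2$ to the end and couple. We get
$$[\,U_{C_2=0}\boxtimes V_{n=1}\lra U_{C_2=1}\boxtimes V\,].$$
The next operations are applied termwise, so we describe their effect on $V$.\\

Step 2. Push $\eta_2$, apply $D_3$, and truncate the last entry to $\eta_2+x$ with $x\in\{0,1\}$. By Lemma \ref{rank1} (i), the module $V$ becomes
$$V'=\bigoplus_{y,n,x} V'_{ynx},\qquad V'_{ynx}=V_{yn},$$
where $f_1$ and $f_2$ act as on $V$, and $f_3:V'_{yn0}\to V'_{yn1}$ is the scalar $-(1+n)$. Move $C_3$ to the end and couple.\\

Step 3. Apply $D_2$. On $V'_{ynx}$ we have
$$h=\mu_2-\mu_3=x+y-1-2n.$$
By Lemma \ref{rank1} (ii), the slice of $D_2V'$ whose height is that of $n=0$ is the complex
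$$\bigoplus_{x+y\geq1}V'_{y0x}\xrightarrow{\ -f_2\ }\bigoplus_{x+y\leq1}V'_{y1x}.$$
In this slice, positions $3$ and $4$ form a cell with state $x$. Close this cell; by $(*)$, the other slices are killed.\\

Step 4. The last entry is now $\eta_2+y$. Truncate to $y\in\{0,1\}$, so that positions $1$ and $2$ form a cell with state $y$. Move $C_1$ to the end, couple, and close the remaining cell.\\

In each of the directions $y,n,x$, we have coupled with one cell of $U$, and then formed the two-term complex of the corresponding map $f_i$. The result is therefore $\langle U,H\rangle$, where
$$H_{ynx}=\begin{cases}V_{yn}&\text{if }y+n+x\in\{1,2\},\\0&\text{otherwise.}\end{cases}$$
The arrows $001\to101$ and $010\to110$ of $H$ are the isomorphisms $f_1$. The arrows $100\to101$ and $010\to011$ are the scalars $-1$ and $-2$. The two other arrows are $-f_2$. Use the four isomorphisms to identify the spaces with $H_{001}=V_{00}$ and $H_{110}=V_{11}$. Then $001\to011$ becomes $\frac12f_1f_2$ and $100\to110$ becomes $f_2f_1$. Hence $H\simeq\hex(\mathcal E_j)$, by Lemma \ref{gl3}.
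\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $L_j=A_j\otimes (A'_j)^{-1}$ with $A_j$ and $A'_j$ very ample. These $2k$ line bundles define a morphism $g:Y\to(\Pbb^n)^{2k}$, for some $n\geq1$.

We pass to projective lines by a construction of D.~Eisenbud and F.-O.~Schreyer \cite{ES09}. Let $\pi:(\Pbb^1)^n\to\Pbb^n$ be the finite flat morphism given by the multiplication of binary forms, so that $\pi^*\Oc(1)=\Oc(1,\dots,1)$. Let $\mathcal U=\Oc(0,1,\dots,n-1)$. By the K\"unneth formula, $\mathcal U\otimes\pi^*\Oc(-j)$ has no cohomology for $1\leq j\leq n$, and $R\Gamma(\mathcal U)$ has dimension $n!$ in degree $0$. So $\pi_*\mathcal U\simeq\Oc^{\oplus n!}$, by \cite{Be78}.

Let $\varpi$ be the product of $2k$ copies of $\pi$, and set $\mathcal G'=\varpi^*Rg_*\mathcal F\otimes\mathcal U^{\boxtimes2k}$. The projection formula gives
$$R\Gamma\big(\mathcal G'\otimes\varpi^*\Oc(t_1,-t_1,\dots,t_k,-t_k)\big)\simeq R\Gamma(Y,\mathcal F\otimes L_1^{t_1}\otimes\dots\otimes L_k^{t_k})^{\oplus m}$$
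with $m=(n!)^{2k}$. Write $\Oc(t_j)=\Oc(t_j+1)\otimes\Oc(-1)$ and $\Oc(-t_j)=\Oc(-t_j-2)\otimes\Oc(2)$, and absorb the constant factors in $\mathcal G'$. After extension of scalars to $\Bbbk$, the left-hand side is then programmable by Theorem \ref{lines}. Proposition \ref{real} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dioph}]
For $d$ large, the polynomial $P(a_1-1,\dots,a_k-1)$ defines a complex $\mathcal G=[\Oc\to\Oc(d,\dots,d)]$ on $(\Pbb^1_\Qbb)^k$, in degrees $0$ and $1$. Apply Theorem \ref{lines} with $\mathcal E_j=\Oc_{t_j+1}$. We find that the family
$$[\Bbbk\xrightarrow{P(t)}\Bbbk]$$
is programmable, and we conclude by Proposition \ref{real}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Apply Theorem \ref{dioph} to $P=t_1-t_2^2$. Finite unions of polyhedral sets are closed under complements and under affine preimages. So, if one of the two assertions fails, $\Nbb^2$ is covered by finitely many polyhedral sets, on each of which $h^c(w,\lambda(t))$ is polynomial or nowhere zero. One of them contains infinitely many points of the parabola $P=0$. Being unbounded, it contains a half-line $t^0+\Nbb v$ with $v\neq0$ and $P(t^0)=0$. Our function takes its values in $\{0,1\}$, so it equals $1$ on this half-line. This is absurd, because a line meets the parabola in at most two points.

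(ii) By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma93}, there is a polynomial $P(a,t_1,\dots,t_k)$ such that the set of $a\in\Nbb$ for which $P(a,t)=0$ has a solution in $\Nbb^k$ is not recursive. Apply Theorem \ref{dioph} to $P$, and take $\lambda_0=\lambda(a,0,\dots,0)$. The cohomology in degree $c$ vanishes on the cone $\lambda(a,\Nbb^k)$ exactly when there is no solution.
\end{proof}

We end with two examples of what can happen on a fixed Schubert variety.

\begin{ex}
Take $P=(t_1+2)(t_2+2)-a$. We obtain a Schubert variety, a degree $c$, and a sequence of translates of one cone of weights, indexed by $a\geq2$. The cohomology in degree $c$ vanishes on the $a$-th translate if and only if $a$ is prime.
\end{ex}

\begin{ex}
S.D.~Cutkosky's construction (see \cite[2.3.B]{La04}), applied to the square of an elliptic curve over $\Qbb$ without complex multiplication, gives a threefold over $\Qbb$ with a line bundle of irrational volume. By Theorem \ref{main}, there are $w$, $c$, $\lambda_0$ and $\lambda_1$ such that $h^c(w,\lambda_0+t\lambda_1)/t^3$ tends to an irrational number. So the dimension need not be eventually quasi-polynomial, even along a single ray.
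\end{ex}

\begin{rems}
For one given weight, the cohomology is computable. It is the statement on a whole cone which is undecidable in Corollary \ref{cor}. Our weights have many equal consecutive entries, so they are not generic in the sense of \cite{BKS04,Ka07}. We say nothing about their cohomology outside the chosen range of degrees, and the integer $N$ given by the proof is very large.

One can take $m=1$ in Theorem \ref{main} when each $L_j$ is a tensor product of pull-backs of $\Oc(\pm1)$ by morphisms $Y\to\Pbb^1$, since Theorem \ref{lines} then applies directly to a direct image of $\mathcal F$. This covers all smooth curves. We do not know whether one can always take $m=1$.
\end{rems}

\end{document}
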